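\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ind}{\operatorname{ind}}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Linearized contact homology of Liouville domains]{Linearized contact homology and $S^1$-equivariant symplectic homology of arbitrary Liouville domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be any Liouville domain of dimension at least four, and fix an action bound. We show that, for a $C^1$-dense set of contact forms on $\p W$, linearized contact homology below that bound is defined by counting regular holomorphic curves and is isomorphic over $\Q$ to positive $S^1$-equivariant symplectic homology. We deduce comparison theorems for Pardon's contact homology, for all nondegenerate contact forms and all auxiliary data.
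\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $(W,\lambda)$ is a Liouville domain of dimension $2n\ge4$, with boundary $M$, contact form $\alpha=\lambda|_M$ and contact structure $\xi$. Its completion $\hat W$ contains the symplectization of $M$, on which $\lambda=r\alpha$. Replacing $\alpha$ by $g\alpha$ means replacing $W$ by $\{r\le g\}$. We assume nothing about $c_1(W)$, and coefficients are rational unless stated otherwise.

We compare two homology theories built on the closed Reeb orbits of $\alpha$: linearized contact homology $CH_*^{lin}$, and positive $S^1$-equivariant symplectic homology $SH_*^{+,S^1}(W)$. A superscript $<a$ restricts either theory to orbits of period less than $a$. Both are graded by the Conley--Zehnder index $\mu$, modulo $2$ in general and over $\Z$ if the canonical bundle of $W$ is trivialized.

Bourgeois and Oancea~\cite{BO17} proved that the two theories are isomorphic if some almost complex structure satisfies their conditions $(A)$ and $(B_c)$. These require regularity for planes of index at most $1$ and for punctured cylinders of index at most $2$. Multiple covers are included, so the conditions cannot be achieved by a generic choice, and they severely restrict $W$.

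Later work went in two directions. Classical constructions were given for dynamically convex forms in dimension three~\cite{HN16} and for hypertight forms~\cite{BH18,HN22}. Pardon~\cite{Pa} and Bao--Honda~\cite{BH23} defined the contact differential graded algebra (DGA) in general by virtual methods. A version of the isomorphism for virtual counts is stated by Zhou~\cite{Zh}, with reference to the argument of~\cite{BO09}, and Floer theories deformed by augmentations are developed in~\cite{ALZ}. We use neither of these two works.

Our approach is to perturb the contact form and leave the Cauchy--Riemann equation alone. The resulting forms are called \emph{$L$-normal} (Definition~\ref{def:normal}).

\begin{theorem}\label{thm:main}
Let $W$ be any Liouville domain of dimension at least four and let $L>0$.
\begin{enumerate}
\item The $L$-normal forms are $C^1$-dense among the contact forms defining $\xi$.
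\item Let $\alpha$ be $L$-normal and let $J$ be a generic adapted almost complex structure (\S\ref{sec:index}). On orbits of period less than $L$, the linearized contact differential is a finite count of regular, somewhere injective curves. It squares to zero, and it equals Pardon's linearized differential for every choice of perturbation data.
\item For such $(\alpha,J)$ there are isomorphisms
$$
CH_*^{lin,<a}(\alpha,J)\simeq SH_*^{+,S^1,<a}(W),\qquad a\le L.
$$
They commute with the maps that increase $a$, and they respect the splitting by free homotopy classes in $W$.
\end{enumerate}
\end{theorem}

Virtual techniques enter this theorem only through the last assertion of (ii).

The reason behind the theorem is the following. Below the period $L$, each orbit of a normal form has one hyperbolic pair of Floquet multipliers, and the other $n-2$ pairs are small negative rotations. The rotations cancel the dependence of the index formula on the dimension, so that a $k$-fold cover $u$ of a curve $v$, with $b$ branch points, satisfies
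$$
\ind u=k\ind v+b .
$$
In dimension $\dim M=3$ this is the elimination of elliptic orbits of Bao and Honda~\cite{BH18}, from which we borrow the idea. One nonregular curve of index one survives, the pair of pants covering a trivial cylinder. We show by a direct estimate that it does not affect the comparison.

We now turn to arbitrary nondegenerate forms. Let $A(\alpha)$ be Pardon's DGA and let $\eps_W:A(\alpha)\to\Q$ be the augmentation defined by the filling, for arbitrary almost complex structures and perturbation data. We write $CH_*^{lin}(\alpha,\eps)$ for the homology linearized at an augmentation $\eps$. All isomorphisms below commute with the maps that increase $a$.

\begin{theorem}\label{thm:aug}
For every $W$, every nondegenerate $\alpha$ and every $L$, there is an augmentation $\eps_L:A(\alpha)\to\Q$ that induces the same map on homology as $\eps_W$ and satisfies
$$
CH_*^{lin,<a}(\alpha,\eps_L)\simeq SH_*^{+,S^1,<a}(W),\qquad a\le L .
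$$
With complex coefficients, a single augmentation has these properties for all $a\le\infty$.
\end{theorem}

A \emph{capped orbit} is a closed Reeb orbit together with a spanning disc in $W$. Its \emph{degree} is $\mu+n-3$. Consider the following condition on a contact form.
\begin{itemize}
\item[$(U_L)$] No capped orbit of degree $0$ and period less than $L$ has period at least that of a capped orbit of negative degree.
\end{itemize}

\begin{theorem}\label{thm:filling}
Let $\alpha$ be nondegenerate. For all auxiliary data we have
$$
CH_*^{lin,<a}(\alpha,\eps_W)\simeq SH_*^{+,S^1,<a}(W)
$$
\begin{enumerate}
\item for $a\le L$, if $\alpha$ satisfies $(U_L)$;
\item for all $a\le\infty$, if \emph{some} nondegenerate form defining $\xi$ satisfies $(U_\infty)$;
\item for all $a\le\infty$, with no condition on the orbits, if the chain homotopies~\eqref{eq:K} can be replaced by homotopies of DGA morphisms.
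\end{enumerate}
\end{theorem}

Case (ii) covers every nondegenerate star-shaped domain in $\C^n$, by comparison with an irrational ellipsoid. It covers every nondegenerate fiberwise star-shaped domain in the cotangent bundle of a closed manifold of dimension at least three, by comparison with a bumpy metric. It also applies whenever one nondegenerate form has no orbit contractible in $W$.

One would like Theorem~\ref{thm:filling} with no hypothesis at all, and we do not prove this. It would imply that $CH_*^{lin}(\alpha,\eps_W)$ is independent of the auxiliary data, which the foundations in~\cite{Pa,BH23} do not provide; see Chaidez~\cite{Ch}. Case (iii) shows that the only missing ingredient is the construction of DGA homotopies, which is announced in~\cite{ALZ}. We also do not treat naturality under cobordisms, or the filled groups of~\cite{BO17}. The Gysin triangle of~\cite{BO17} carries over to $CH_*^{lin}$ through our isomorphisms, but we do not describe its maps by holomorphic curves.

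Normal forms are constructed in \S\ref{sec:normal}, and the linearized complex in \S\ref{sec:lin}. The isomorphism of Theorem~\ref{thm:main} is proved in \S\ref{sec:iso}. Theorems~\ref{thm:aug} and~\ref{thm:filling} are deduced from it in \S\ref{sec:appl}.

\section{Normal contact forms}\label{sec:normal}

\subsection{The local model}

Write $z=(w,z')\in\C\times\C^{n-2}$ and let $\lambda_0=\frac12\sum(x_jdy_j-y_jdx_j)$. For $c,T>0$ put $Q(z)=\frac c2(\operatorname{Re}w^2+|z'|^2)$ and consider
\begin{equation}\label{eq:model}
\big(\R\times\C^{n-1}\big)\big/\big((t,w,z')\sim(t+T,\pm w,z')\big),\qquad (1+Q)\,dt+\lambda_0 .
\end{equation}
Models of this shape appear in~\cite[\S3.1]{BH23}. The Reeb field is $\p_t+X$, where $X=-ic(\bar w,z')$. The form $dz-X\,dt$ identifies the contact hyperplanes symplectically with $\C^{n-1}$, and we let $J_0$ be the complex structure that corresponds to $i$. The core $\{z=0\}$ is an orbit of period $T$, said to be of \emph{type $\pm$}. If $cT\notin2\pi\Q$, its iterates are nondegenerate and there are no other closed orbits.

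\begin{definition}\label{def:normal}
A nondegenerate contact form is \emph{$L$-normal} if:
\begin{itemize}
\item every simple orbit of period less than $L$ has a \emph{model neighborhood}, that is, one strictly contactomorphic to a neighborhood of the core in~\eqref{eq:model}, with $cL<\frac12$ and $cT\notin2\pi\Q$;
\item distinct orbits of period less than $L$ have distinct periods, and $L$ is not a period.
\end{itemize}
\end{definition}

Let $\beta$ be such a simple orbit. Fix a trivialization of $\xi$ along it, and set $\nu=\mu+n-2$. The index of the hyperbolic block is linear under iteration. Each of the other blocks rotates by an angle in $(-\frac12,0)$ as long as $mT<L$, and so contributes $-1$ to $\mu$. Therefore
\begin{equation}\label{eq:linear}
\nu(\beta^m)=m\,\nu(\beta)\qquad\text{for } mT<L .
\end{equation}
The integer $\nu(\beta)$ is even for type $+$ and odd for type $-$. The bad orbits below $L$ are thus the even iterates of the orbits of type $-$.

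\subsection{Density}

\begin{lemma}\label{lem:one}
Let $\beta$ be a nondegenerate simple orbit of $\alpha$ of period $T$, and let $T_1<2T$. For small $\rho>0$ there are contact forms $\alpha_\rho$ for $\xi$ with the following properties. They equal $\alpha$ outside the $\rho$-neighborhood of $\beta$, and they converge to $\alpha$ in $C^1$ as $\rho\to0$. The curve $\beta$ is an orbit of $\alpha_\rho$ of period $T$ with a model neighborhood. No other closed orbit of $\alpha_\rho$ of period at most $T_1$ meets the $\rho$-neighborhood.
\end{lemma}

\begin{proof}
By the contact neighborhood theorem, there are coordinates $(t,z)\in\R/T\Z\times\C^{n-1}$ near $\beta$, inducing any prescribed framing, in which $\alpha=(dt+\lambda_0)/K_0$. Since $\beta$ is a Reeb orbit, $K_0=1+\frac12\langle S_0(t)z,z\rangle+O(|z|^3)$. The model~\eqref{eq:model} can be written in the same way, with a function $K_1$ and Hessian $S_1$. For a form $(dt+\lambda_0)/K$ of this kind, the Reeb trajectories near $\beta$ satisfy
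$$
dz/dt=i\nabla_zK+O(|z|^3).
$$

The two types realize both parities of $\mu$, and a change of framing changes $\mu$ by any even integer. We may therefore choose the type and framing of the model so that the systems $\dot z=iS_0z$ and $\dot z=iS_1z$ have the same Conley--Zehnder index. They are then joined by a path $S_\sigma$, $\sigma\in[0,1]$, of $T$-periodic systems without nonzero $T$-periodic solutions. Choose a smooth path $K_\sigma=1+\frac12\langle S_\sigma z,z\rangle+O(|z|^3)$ from $K_0$ to $K_1$.

Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\sigma(z)=\chi(\log|z|/\log\rho)$ and $\alpha_\rho=(dt+\lambda_0)/K_{\sigma(z)}$. This form equals $\alpha$ for $|z|\ge\rho$ and the model for $|z|\le\rho^2$, and it tends to $\alpha$ in $C^1$. Its trajectories satisfy
\begin{equation}\label{eq:ode}
dz/dt=iS_{\sigma(z)}(t)z+O(|z|^2)+O\big(|z|/|\log\rho|\big).
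\end{equation}

Suppose that the last assertion fails along a sequence $\rho\to0$. The Reeb fields converge uniformly, so a subsequence of the offending orbits converges to an iterate of $\beta$. This iterate is $\beta$ itself because $T_1<2T$. The orbits are therefore graphs of nonzero $T$-periodic solutions $z_\rho$ of~\eqref{eq:ode}, with $d_\rho=\max|z_\rho|\to0$. By Gr\"onwall's inequality $|z_\rho|\ge d_\rho/C$, so the oscillation of $\sigma(z_\rho)$ tends to zero. A subsequence of $z_\rho/d_\rho$ then converges to a nonzero periodic solution of $\dot z=iS_\sigma z$ for a constant $\sigma$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We may start from a nondegenerate form. Let $T_0$ be the least period of a simple orbit without a model neighborhood, and choose $T_1\in(\frac43T_0,\frac32T_0)$ that is not a period. Apply Lemma~\ref{lem:one} to the finitely many such orbits of period less than $T_1$. The set of closed orbits of period at most $T_1$ does not change.

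Every closed orbit that is not an iterate of a core leaves the model neighborhoods. We can therefore restore nondegeneracy by a $C^\infty$-small perturbation supported outside smaller model neighborhoods. This creates no orbit of period at most $T_1$.

This procedure multiplies $T_0$ by at least $\frac43$. After a number of steps bounded in advance, each arbitrarily $C^1$-small, we have $T_0>L$. Finally, multiply the form by a function $C^\infty$-close to $1$ that is constant near each core, so as to separate the periods from one another and from $L$. Then restore nondegeneracy as before. A constant multiple of~\eqref{eq:model} is again a model, with the same value of $cT$.
\end{proof}

\section{Linearized contact homology}\label{sec:lin}

\noindent\textbf{Convention.} \emph{In \S\S\ref{sec:lin}--\ref{sec:iso} the form $\alpha$ is $L$-normal and all orbits have period less than $L$. A \emph{curve} is a connected finite energy holomorphic curve of genus zero with one positive puncture. The period of $\gamma$ is $T_\gamma$ and its multiplicity is $\kappa_\gamma$.}

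\subsection{Multiple covers}\label{sec:index}

Fix disjoint closed model neighborhoods. A compatible almost complex structure $J$ on $\hat W$ is \emph{adapted} if it is cylindrical on $\{r\ge\frac12\}$ and its restriction to $\xi$ there is $J_0$ over the model neighborhoods.

A curve in the symplectization that stays over a model neighborhood has zero $d\alpha$-energy, so it covers a trivial cylinder. Every other curve passes through the region where $J$ may be varied. By the transversality theorems for simple curves~\cite{Dr}, \cite[Lectures 7 and 8]{We}, a generic adapted $J$ makes all simple curves in the symplectization and in $\hat W$ regular. We fix such a $J$.

\begin{lemma}\label{lem:index}
\begin{enumerate}
\item If $u$ is a $k$-fold cover of $v$ with $b$ branch points, counted with multiplicity, then $\ind u=k\ind v+b$.
\item A plane in $\hat W$ has index at least $0$, and it is simple if its index is $0$.
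\item A curve in the symplectization that is not a trivial cylinder has index at least $1$. If its index is $1$, it is either simple or a pair of pants covering a trivial cylinder.
\item Suppose that such a pair of pants runs from $\beta^{m+m'}$ to $\beta^m$ and $\beta^{m'}$, with $\beta$ simple, and that $\beta^{m'}$ bounds a plane of index $0$. Then $\beta$ has type $-$ and $m'$ is odd. In particular exactly one of $\beta^m$ and $\beta^{m+m'}$ is bad.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ have positive end $\gamma$, negative ends $\gamma_1,\dots,\gamma_p$, and Euler characteristic $\chi=1-p$. Then
$$
\ind u=(n-3)\chi+2c_1(u)+\mu(\gamma)-\sum\mu(\gamma_i)=-\chi+2c_1(u)+\nu(\gamma)-\sum\nu(\gamma_i).
$$
Assertion (i) follows from~\eqref{eq:linear} and the Riemann--Hurwitz formula.

Simple planes have index at least $0$, and a $k$-fold cover of a plane has $b=k-1$. This gives (ii). A nontrivial simple curve in the symplectization has index at least $1$. A cover of a trivial cylinder has index $b$, which is one less than its number of negative punctures. This gives (iii). In (iv), the index formula for the plane shows that $\nu(\beta^{m'})=m'\nu(\beta)$ is odd.
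\end{proof}

\subsection{The complex}

By Lemma~\ref{lem:index}, every broken configuration has index at least $1$ in $\hat W$ and at least $2$ in the symplectization. By SFT compactness~\cite{BEHWZ}, there are finitely many planes of index $0$ and, up to translation, finitely many simple curves of index $1$.

We use coherent orientations~\cite{BM,Pa}. Let $\eps(\gamma)$ be $\kappa_\gamma$ times the signed number of planes of index $0$ asymptotic to $\gamma$. Let $CC_*$ be spanned by the good orbits, and set
\begin{equation}\label{eq:d}
\p\gamma=\kappa_\gamma\sum_{v}\pm\,\eps(\gamma_1)\cdots\eps(\gamma_p)\,\gamma' .
\end{equation}
The sum runs over curves $v$ of index $1$ modulo translation, with positive end $\gamma$, a distinguished negative end at a good orbit $\gamma'$, and further negative ends $\gamma_1,\dots,\gamma_p$ that bound planes of index $0$. By Lemma~\ref{lem:index}(iv), only simple curves occur. We prove $\p^2=0$ in \S\ref{sec:end}, and we denote by $CH_*^{lin,<a}(\alpha,J)$ the homology of the subcomplex spanned by orbits of period less than $a$.

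\subsection{Comparison with virtual counts}\label{sec:Pardon}

We recall what we need from~\cite[Theorem~1.1 and Lemma~1.2]{Pa}. For any nondegenerate form, $A(\alpha)$ is the free graded commutative algebra on the good orbits, with a differential $d$.
\begin{itemize}
\item[(P1)] An exact cobordism, with a choice of auxiliary data, induces a DGA morphism. The coefficients of $d$ and of these morphisms are virtual counts of compactified moduli spaces of virtual dimension zero. A virtual count equals the ordinary count if the compactified space is regular. In particular it vanishes if the space is empty.
\item[(P2)] The morphism of a composite cobordism is chain homotopic to the composite of the morphisms. The homotopy is a virtual count of possibly disconnected curves of total index $-1$ in a one-parameter family, and this count vanishes on empty spaces.
\item[(P3)] A translation invariant structure on the trivial cobordism induces an automorphism of the complex $A(\alpha)$ filtered by total period. Any two nondegenerate forms for $\xi$ give quasi-isomorphic algebras, through the cobordism morphism.
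\end{itemize}

For our pair $(\alpha,J)$, the spaces of planes of index $0$ are compact and regular. Hence $\eps_W=\eps$ below $L$. The linearization of $d$ involves only spaces of curves of index $1$ for which $\gamma$ and $\gamma'$ are good and all $\eps(\gamma_i)$ are nonzero. These spaces contain no broken curves and no pairs of pants over trivial cylinders, so they are regular. By (P1), the linearization of $d$ is~\eqref{eq:d}; the factors $\kappa$ count asymptotic markers at the positive punctures.

\section{Isomorphism with $S^1$-equivariant symplectic homology}\label{sec:iso}

\subsection{The Floer complex}\label{sec:Floer}

We use coordinates $(s,\tau)$ on $\R\times S^1$ and place the input of every cylinder at $s=+\infty$. Our conventions are $d\lambda(X_H,\cdot)=-dH$ and $\cA_H(y)=\int y^*\lambda-\int H(y)\,d\tau$.

By the monotonicity lemma there is $\hbar>0$ such that every compact nonconstant $J$-holomorphic map into $W$ with boundary on $M$ that meets $\{r\le\frac12\}$ has area at least $\hbar$. Choose $L'>L$ so that $[L,L']$ contains no period. Choose $r_1>1$ with $r_1L<L'$, such that $(r_1-1)L$ is less than $\hbar$ and less than half of each gap between $0$ and the successive periods below $L$.

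Let $h=h(r)$ vanish on $W$, satisfy $h''>0$ on $(1,r_1)$, and equal $L'r-b_0$ for $r\ge r_1$. Then $b_0\ge L'>r_1L$. The nonconstant $1$-periodic orbits of $h$ form circles $S_\gamma\subset\{r=r_\gamma\}$, one for each Reeb orbit $\gamma$, with action in $[T_\gamma,r_1T_\gamma]$.

Following~\cite{CFHW}, put $H=h+\delta f$, where $f$ is supported in $\{r<r_1\}$. Near $S_\gamma$, with $\gamma$ an iterate of the simple orbit $\beta$, we take
$$
f=1-\cos\big(2\pi(t-T_\gamma\tau)/T_\beta\big),
$$
and elsewhere $f$ is generic. For small $\delta$, the circle $S_\gamma$ is replaced by two orbits: $\hat x_\gamma$, of degree $\mu(\gamma)+1$, along which $f=0$, and $\check x_\gamma$, of degree $\mu(\gamma)$. All other orbits have action near $0$. Let $C_*$ be the quotient complex spanned by the $\hat x_\gamma$ and $\check x_\gamma$.

We recall the equivariant structure from~\cite[\S2.3]{BO17}. On $S^\infty$ take the function $\sum(j+1)|\zeta_j|^2$, with critical circles $S^1\cdot Z_j$. Extend the Floer data to a regular family $(H_\zeta,J_\zeta)$ that is $S^1$-invariant and invariant under the shift $\zeta\mapsto(0,\zeta)$. We take it close to $(h,J)$, and equal to $(h,J)$ on $\{r\ge r_1\}$. Counting Floer cylinders over gradient lines from $Z_0$ to $S^1\cdot Z_j$ gives maps $\varphi_j$ of degree $2j-1$, with $\sum_i\varphi_i\varphi_{j-i}=0$. The space
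$$
C_{(m)}=\Q\langle1,q,\dots,q^m\rangle\otimes C_*,\qquad |q|=2,
$$
carries the differential $\sum_j U^j\varphi_j$, where $U$ divides by $q$ and $U(1)=0$.

We use two standard facts; see~\cite[\S\S2.3, 2.4 and 3.2]{BO17} and~\cite{Gu,GG,GH}. Both hold for $m\le p$, once the perturbation is small enough in terms of a given $p$.
\begin{itemize}
\item[(F1)] The complex $C_{(m)}$ is filtered by the periods $T_\gamma$. For an interval $I\subset(0,L)$, the homology $SH^I_{(m)}$ of the corresponding subquotient is independent of the perturbation. The limit $SH^I=\varinjlim_m SH^I_{(m)}$ is $SH_*^{+,S^1,<a}(W)$ when $I=(0,a)$. There are Gysin sequences
\begin{equation}\label{eq:Gysin}
\cdots\to SH^I\xrightarrow{\ B\ }SH^I_{(m)}\xrightarrow{\ \iota\ }SH^I\xrightarrow{U^{m+1}}SH^I\to\cdots
\end{equation}
which commute up to sign with the exact sequences of adjacent intervals.
\item[(F2)] Suppose that $T_\gamma$ is the only period in $I$. If $\gamma$ is bad, then $\varphi_0\hat x_\gamma=\pm2\check x_\gamma$, so all these groups vanish. If $\gamma$ is good, the only nonzero term is $\varphi_1\check x_\gamma=\pm\kappa_\gamma\hat x_\gamma$.
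\end{itemize}
Let $N$ be the number of periods below $L$. We fix $p=2N+1$.

\subsection{Interpolating cylinders}

The following moduli spaces are a parametrized version of those in~\cite[\S6]{BO09}. For $j\le p$, let $\mathcal P_j\simeq\C^j$ be the space of parametrized gradient lines $\zeta:\R\to S^{2j+1}$ with $\zeta(-\infty)=Z_0$. Let $\rho:\R\to[0,1]$ be nonincreasing, equal to $1$ for $s\le0$ and to $0$ for $s\ge1$.

Choose an $S^1$-invariant and shift invariant family $(P^s_\zeta,J^s_\zeta)$ close to $(0,J)$. We require it to equal $(H_\zeta-h,J_\zeta)$ for $s\le-1$, and to equal $(0,J)$ both for $s\ge0$ and on $\{r\ge r_1\}$.

Given a Reeb orbit $\gamma$ and a generator $x$ of $C_*$, let $\cM_j(\gamma,x)$ consist of the pairs $(\zeta,u)$ with $\zeta\in\mathcal P_j$ and $u:\R\times S^1\to\hat W$ solving
\begin{equation}\label{eq:mixed}
\p_su+J^s_{\zeta(s)}\big(\p_\tau u-X_{H^s}(u)\big)=0,\qquad H^s=\rho(s)h+P^s_{\zeta(s)} .
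\end{equation}
We require that $u(-\infty,\cdot)=x$, and that $s=+\infty$ be a positive puncture asymptotic to some parametrization of $\gamma$. The index is $\mu(\gamma)+1-|x|+2j$, computed in trivializations that extend over $u$.

\begin{lemma}\label{lem:bound}
If the perturbations are small, every $(\zeta,u)\in\cM_j(\gamma,x)$ has the following properties.
\begin{enumerate}
\item The Reeb orbit underlying $x$ has period at most $T_\gamma$.
\item For each $s\le0$, the loop $u(s,\cdot)$ meets $\{r<r_1\}$.
\item We have $\log r(u(s,\tau))\le C+L\max(s+1,0)$. The Floer energy on $\{s\le2\}$ and the Hofer energy on $\{s\ge1\}$ are at most $C$. Here $C$ does not depend on $u$ or on the perturbations.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $T=T_\gamma$ and $\sigma=\log r\circ u$. For $R\ge r_1$, let $\lambda_R$ equal $\lambda$ on $\{r\le R\}$ and $R\alpha$ on $\{r\ge R\}$. Define the truncated action
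$$
a_R(s)=\int u(s,\cdot)^*\lambda_R-\int\Big(\rho(s)\min(h,h(R))+P^s_{\zeta(s)}\Big)(u)\,d\tau .
$$
Then $a_R(-\infty)=\cA_H(x)$ and $a_R(+\infty)=RT$. Since $\rho'\le0\le h$, Stokes' theorem gives, for $s_1<s_2$,
\begin{equation}\label{eq:energy}
a_R(s_2)-a_R(s_1)\ge\iint_{\{r<R\}}|\p_su|^2+R\iint_{\{r>R\}}u^*d\alpha-\eta .
\end{equation}
The integrals are taken over $[s_1,s_2]\times S^1$, and their integrands are nonnegative. The error $\eta=\int\sup|\frac d{ds}P^s_{\zeta(s)}|\,ds$ is uniformly small, because gradient lines in $S^{2p+1}$ have bounded length. In particular $\cA_H(x)\le r_1T+\eta$, which gives (i).

Where $r>r_1$, the equation gives $\p_s\sigma=\alpha(\p_\tau u)-\rho L'$ and $\p_\tau\sigma=-\alpha(\p_su)$. Hence $\Delta\sigma=d\alpha(\p_su,\p_\tau u)-\rho'L'\ge0$ there, and $F=\max(\sigma,\log r_1)$ is subharmonic on the whole cylinder. It is constant near $-\infty$, and $F-Ts$ converges at $+\infty$. Its mean over $\tau$ is therefore convex and nondecreasing in $s$.

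Suppose that $u(s,\cdot)\subset\{r\ge r_1\}$ for some $s\le0$. Then $\int\p_s\sigma\,d\tau\ge0$, so
$$
a_{r_1}(s)=r_1\int\p_s\sigma\,d\tau+b_0\ge b_0>r_1T+\eta .
$$
This contradicts~\eqref{eq:energy} and proves (ii).

The measure $\Delta F$ has mass $T$, and $F=\log r_1+G*\Delta F$, where $G=\frac1{2\pi}\log|1-e^{2\pi(s+i\tau)}|$. Since $\p_\tau G$ is integrable on the cylinder, $\|\p_\tau F\|_{L^1}\le CT$. So $F$ has oscillation at most $CT$ on some circle $\{s_*\}\times S^1$ with $s_*\in[-1,0]$. By (ii), $F\le\log r_1+CT$ on this circle. The maximum principle, applied to $F$ on $\{s\le s_*\}$ and to $F-Ts$ on $\{s\ge s_*\}$, gives the pointwise bound in (iii). The energy bounds then follow from~\eqref{eq:energy}.
\end{proof}

Over the model neighborhood of a simple orbit $\beta$, the coordinate $z$ of a $J$-holomorphic map satisfies the linear equation
\begin{equation}\label{eq:normal}
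\big(dz-X(z)\,\theta\big)^{0,1}=0,\qquad\theta=u^*dt .
\end{equation}
Along the trivial cylinder over $\beta^m$, this reads $\p_sz=D_mz$, where
$$
D_m(w,z')=-i\p_\tau(w,z')+c_m(\bar w,z'),\qquad c_m=cmT_\beta<\tfrac12 .
$$
Fourier series give the spectrum of the self-adjoint operator $D_m$. On $z'$ it is $c_m+2\pi\Z$. On $w$ it consists of the numbers
\begin{equation}\label{eq:spectrum}
\pm\sqrt{4\pi^2k^2+c_m^2},\qquad k\ge0,
\end{equation}
where $k\in\frac12+\Z$ if $\beta$ has type $-$ and $m$ is odd, and $k\in\Z$ otherwise. The eigenfunctions for~\eqref{eq:spectrum} have no zeros, and their winding number is $\pm k$. For $k=0$ the eigenvalues $\pm c_m$ are simple.

\begin{lemma}\label{lem:generic}
For generic $P$, all the spaces $\cM_j(\gamma,x)$ are regular. Moreover, every element of index $0$ with $\gamma=\beta^m$ bad satisfies $w(s,\tau)=e^{-c_ms}(w_0+o(1))$ as $s\to+\infty$, where $w_0\ne0$ is an eigenfunction for $-c_m$.
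\end{lemma}

\begin{proof}
We argue by induction on $j$. The family is already determined on $\{\zeta_0=0\}\cup\{\zeta_j=0\}\subset S^{2j+1}$, and solutions lying over $\mathcal P_{j-1}$ are already regular. For any other solution, Lemma~\ref{lem:bound}(ii) provides an open set of points $(s,\tau)$ with $-1<s<0$ at which $dP$ can be varied freely. The universal linearization is therefore onto, and the Sard--Smale theorem applies.

The same argument applies to maps that approach a trivial cylinder at $+\infty$ in the Sobolev norm with weight $e^{s}$. For bad $\gamma$, the only eigenvalue of $D_m$ in $[-1,0)$ is the simple eigenvalue $-c_m$. The weight therefore lowers the index by one, and generically no solution of index $0$ lies in the weighted space.

By the asymptotic formula~\cite{Si}, either $z$ vanishes near the puncture or its leading term is $e^{\lambda s}$ times an eigenfunction of $D_m$ with eigenvalue $\lambda<0$. If $z$ vanishes or $\lambda\ne-c_m$, then $u$ lies in the weighted space. Hence $\lambda=-c_m$.
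\end{proof}

\subsection{Compactness}

\begin{lemma}\label{lem:compact}
The index $0$ part of $\cM_j(\gamma,x)$ is finite. A divergent sequence of index $1$ has a subsequence converging to one of the following:
\begin{itemize}
\item[(a)] an element of index $0$ of some $\cM_{j-i}(\gamma,y)$, followed by a trajectory counted by $\varphi_i$;
\item[(b)] a curve $v$ of index $1$ in the symplectization, with one negative end continued by an element of index $0$ of some $\cM_j(\gamma',x)$, and the others capped by planes of index $0$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bound} and exactness, a subsequence converges in $C^\infty_{loc}$ on the whole cylinder, and the usual Floer breaking takes place at $-\infty$. The truncated action of the limit is bounded below by $\cA_H(x)-\eta>0$. So its singularity at $+\infty$ is not removable, and it is a positive puncture.

On $\{s\ge1\}$ the maps are $J$-holomorphic, and SFT compactness~\cite{BEHWZ} applies. The domains have genus zero and one positive puncture. A node, or a second positive puncture on some component, would cut off a nonconstant building without positive ends, which exactness forbids. The limit therefore consists of one interpolating cylinder, of Floer trajectories, of curves in the symplectization, and of planes attached to negative ends of those curves.

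The indices add up. By Lemmas~\ref{lem:index} and~\ref{lem:generic}, the interpolating cylinder and the planes contribute at least $0$. Each Floer trajectory and each nontrivial curve in the symplectization contributes at least $1$. The lemma follows.
\end{proof}

The next lemma is the key analytic step. It is a non-gluing result of the kind found in~\cite{HT,HN16}, and it uses the smallness of $c$.

\begin{lemma}\label{lem:pants}
If $\gamma$ is good, then the curve $v$ in case (b) is simple.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:index}, $v$ is a pair of pants $S$ covering the trivial cylinder over a simple orbit $\beta$ of type $-$. Its ends are $\gamma=\beta^{m+m'}$, $\gamma'=\beta^m$ and $\beta^{m'}$. The last one is capped by a plane, so $m'$ is odd. Since $\gamma$ is good, $m$ is even. We will rescale the coordinate $w$ of the converging sequence $u_\nu$ and obtain a solution on $S$ with a negative number of zeros.

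(I) \emph{Decomposition of the domain.} Fix a small $\eta>0$. For large $\nu$, a part of the domain of $u_\nu$ is mapped over the model neighborhood of $\beta$. It consists of a core, converging to a compact part of $S$, and of three cylinders on which $s$ increases upwards:
\begin{itemize}
\item the positive end $Y_+=[0,\infty)\times S^1$;
\item the neck $Y_0=[0,\ell_0]\times S^1$, coming from the interpolating cylinder;
\item the neck $Y_1=[0,\ell_1]\times S^1$, coming from the plane.
\end{itemize}
We include in the core the adjacent pieces of length one of these cylinders. If the cylinders are cut far enough along the ends of the limit curves, then $u_\nu$ is as $C^1$-close as we like to a trivial cylinder along each of them. By~\eqref{eq:normal}, on each cylinder
$$
\p_sw=Dw+E(s)w,\qquad\|E(s)\|\le\eta,
$$
where $D$ is the corresponding operator and $\|\cdot\|$ refers to $L^2(S^1)$.

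Both necks start at bounded height $\log r$, and end at heights that differ by a bounded amount. Hence $(mT_\beta-\eta)\ell_0\le(m'T_\beta+\eta)\ell_1+C$. Since $c<\pi/L<\pi/(m'T_\beta)$, for small $\eta$ we obtain
\begin{equation}\label{eq:necks}
(\pi-2\eta)\ell_1-(c_m+2\eta)\ell_0\longrightarrow+\infty .
\end{equation}

(II) \emph{A dichotomy.} Suppose that $D$ has no spectrum in $(\lambda_-,\lambda_+)$, where $\lambda_+-\lambda_->4\eta$, and split $w=w_-+w_+$ accordingly. Differentiating $\|w_\pm\|^2$ shows the following.
\begin{itemize}
\item The condition $\|w_+\|\ge\|w_-\|$ persists as $s$ increases.
\item While it holds, $\frac d{ds}\|w_+\|\ge(\lambda_+-2\eta)\|w_+\|$.
\item While it fails, $\frac d{ds}\|w_-\|\le(\lambda_-+2\eta)\|w_-\|$.
\end{itemize}

(III) \emph{Estimates.} Let $n_\nu$ be the maximum of $|w|$ on the core. On $Y_0$ take $(\lambda_-,\lambda_+)=(-2\pi,-c_m)$. By Lemma~\ref{lem:generic} we may assume that $\|w_+\|>\|w_-\|$ at $s=0$, with $\|w_+(0)\|$ bounded below independently of $\nu$. Then (II) gives
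$$
n_\nu\ge C^{-1}e^{-(c_m+2\eta)\ell_0},\qquad\|w(s)\|\le Cn_\nu e^{(c_m+2\eta)(\ell_0-s)}\quad\text{on }Y_0 .
$$

On $Y_1$ and $Y_+$ the multiplicities are odd, so we can take $(\lambda_-,\lambda_+)=(-\pi,\pi)$. At a given $s\in[0,\ell_1]$, the condition in (II) either fails on all of $[0,s]$ or holds on all of $[s,\ell_1]$. Hence
$$
\|w(s)\|\le Ce^{-(\pi-2\eta)s}+Cn_\nu e^{-(\pi-2\eta)(\ell_1-s)}\quad\text{on }Y_1 .
$$
By~\eqref{eq:necks}, the first term is $o(n_\nu)$ at any fixed distance from the core. On $Y_+$ we have $w\to0$, so the condition cannot hold unless $w\equiv0$. Thus $\|w(s)\|\le Cn_\nu e^{-(\pi-2\eta)s}$ there.

(IV) \emph{The limit.} By these bounds and elliptic estimates, a subsequence of $w/n_\nu$ converges in $C^\infty_{loc}$ to a nonzero solution $w_\infty$ of the $w$-component of~\eqref{eq:normal} on $S$. It is a section of a flat line bundle with holonomy $\pm1$. It decays at the ends $\beta^{m+m'}$ and $\beta^{m'}$, and it is $O(e^{|s|})$ at the end $\beta^m$.

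On each end the limit equation is exactly $\p_sw=Dw$, so $w_\infty$ is asymptotic to an exponential times an eigenfunction. By~\eqref{eq:spectrum}, its winding number is at most $-\frac12$ at the positive end, at least $\frac12$ at $\beta^{m'}$, and at least $0$ at $\beta^m$. The algebraic number of zeros of $w_\infty$ is therefore at most $-1$. But by the similarity principle all its zeros are isolated and positive. This is a contradiction.
\end{proof}

\subsection{The chain map}

For good $\gamma$ and $j\le p$, set
$$
\Phi_j(\gamma)=\kappa_\gamma\sum_x\#\cM_j(\gamma,x)\,x,
$$
where we count the elements of index $0$ with their coherent signs. The factor $\kappa_\gamma$ amounts to a choice of asymptotic marker at the puncture.

\begin{proposition}\label{prop:chain}
For $j\le p$ we have $\sum_{i=0}^j\varphi_i\Phi_{j-i}=\Phi_j\p$.
\end{proposition}

\begin{proof}
Consider the index $1$ part of $\cM_j(\gamma,x)$, with a marker at the puncture. By Lemmas~\ref{lem:compact} and~\ref{lem:pants}, every component of every limit configuration is regular. The standard gluing theorems for regular Floer trajectories and regular punctured curves therefore apply; see~\cite{BO09} and~\cite[\S5]{Pa}.

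The ends of type (a) give the left hand side, by shift invariance of the data. A configuration of type (b), with negative ends $\gamma',\gamma_1,\dots,\gamma_l$, is the limit of $\kappa_{\gamma'}\prod\kappa_{\gamma_i}$ ends, one for each way of matching the markers. If $\gamma'$ is bad, rotating its marker by one step reverses the orientation~\cite{BM}, and these ends cancel in pairs. The orbits $\gamma_i$ are good, by the parity computation in Lemma~\ref{lem:index}(iv). The remaining ends give $\Phi_j\p$, by~\eqref{eq:d}. An overall sign that depends on conventions can be absorbed in the $\Phi_j$.
\end{proof}

\begin{lemma}\label{lem:diagonal}
If the perturbations are small enough, $\cM_0(\gamma,\hat x_\gamma)$ has exactly one element. Hence, for good $\gamma$, the coefficient of $\hat x_\gamma$ in $\Phi_0(\gamma)$ is $\pm\kappa_\gamma$.
\end{lemma}

\begin{proof}
Write $T=T_\gamma$.

(I) \emph{The unperturbed equation.} Let $u$ solve~\eqref{eq:mixed} for the data $(\rho h,J)$, with asymptotes $\hat x_\gamma$ and $\gamma$. By~\eqref{eq:energy}, its area in $W$ is at most $(r_1-1)T<\hbar$. So $u$ stays in $\{r>\frac12\}$. Its $d\alpha$-energy is then zero, and $u$ takes values in the trivial cylinder. In the coordinates $(\sigma,t)$, with $g(\sigma)=h'(e^\sigma)$, the equation becomes
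$$
\p_s\sigma=\p_\tau t-\rho\,g(\sigma),\qquad\p_st=-\p_\tau\sigma .
$$
One solution $u_0$ is given by $t=T\tau$ and $\sigma'=T-\rho g(\sigma)$, with $\sigma=\log r_\gamma$ for $s\le0$.

Let $(y_1,y_2)$ be the difference of two solutions. It satisfies
$$
\p_sy_1=\p_\tau y_2-ky_1,\qquad\p_sy_2=-\p_\tau y_1,
$$
with a smooth function $k\ge0$ that vanishes for $s\ge1$. It converges exponentially to $0$ at $-\infty$ and to a constant at $+\infty$. We have $\Delta y_1+\p_s(ky_1)=0$, so Kato's inequality gives $\Delta|y_1|+\p_s(k|y_1|)\ge0$. The function
$$
\frac d{ds}\int|y_1|\,d\tau+\int k|y_1|\,d\tau
$$
is thus nondecreasing. It tends to $0$ at both ends, so it vanishes. Then $\int|y_1|\,d\tau$ is nonincreasing and tends to $0$ at $-\infty$. Hence $y_1=0$, and then $y_2=0$. So $u_0$ is the only solution.

Linearize at $u_0$ with small exponential weights, keeping the limit at $-\infty$ fixed and allowing constant sections tangent to the trivial cylinder at $+\infty$. The operator splits. Its normal part is $\p_s-D_{\kappa_\gamma}$, which is invertible. Its tangential part has index $0$, and it is injective by the argument just given. So $u_0$ is regular.

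(II) \emph{Small perturbations.} The loop $\hat x_\gamma$ is an orbit for every $\delta$. By the implicit function theorem in the weighted space, the perturbed equation has exactly one solution near $u_0$. It remains to show that any solutions $u_\nu$, for perturbations tending to zero, converge to $u_0$ in the weighted norm.

By Lemma~\ref{lem:bound}, a subsequence converges in $C^\infty_{loc}$ to an unperturbed solution. Its period at $+\infty$ is at most $T$. By~\eqref{eq:energy}, its period at $-\infty$ is at least $T$, and at most the period at $+\infty$. Since periods are distinct, its asymptotes are $\gamma$ and a loop in $S_\gamma$, and no energy is lost at either end. At $+\infty$, uniform exponential convergence follows from~\cite{HWZ}. Near $-\infty$, all the loops $y=u_\nu(s,\cdot)$ are $C^1$-close to $S_\gamma$.

For such loops, Morse--Bott nondegeneracy gives $\cA_h(y)-\cA_h(S_\gamma)\le C\|\dot y-X_h(y)\|^2$. Also $|df|^2\le C'f$ near $S_\gamma$. So for small $\delta$,
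\begin{align*}
\cA_H(y)-\cA_H(\hat x_\gamma)&\le2C\|\dot y-X_H(y)\|^2+(2CC'\delta^2-\delta)\int f(y)\,d\tau\\
&\le2C\|\dot y-X_H(y)\|^2 .
\end{align*}
The left hand side is the energy of $u_\nu$ on $(-\infty,s]\times S^1$, and the right hand side is bounded by a constant times its derivative in $s$. This energy therefore decays exponentially, uniformly in $\nu$. By elliptic estimates, so does the distance to $\hat x_\gamma$. The limit is thus $u_0$, and the convergence holds in every sufficiently small weight.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:main}}\label{sec:end}

By Lemmas~\ref{lem:bound}(i) and~\ref{lem:diagonal}, the map $\Phi_0$ is triangular with nonzero diagonal, so it is injective. Since $\Phi_0\p^2=\varphi_0^2\Phi_0=0$, we get $\p^2=0$. Together with \S\ref{sec:lin}, this proves (ii).

For $m\le p$, Proposition~\ref{prop:chain} gives filtered chain maps
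$$
\Phi^{(m)}=\sum_{i=0}^mq^{m-i}\otimes\Phi_i:CC_*\to C_{(m)}
$$
of degree $2m+1$. They satisfy $\Phi^{(N)}=U^{N+1}\Phi^{(2N+1)}$. Let $CH^I$ be the homology of the subquotient of $CC_*$ with periods in $I$.

By (F2), $U$ vanishes on $SH^I$ when $I$ contains a single period. Hence $U^N=0$ on every $SH^I$, by the exact sequences of adjacent intervals. It follows that the map $B$ in~\eqref{eq:Gysin}, for $m=N$, is injective, and that
$$
\iota\,\Phi^{(N)}_*=U^{N+1}\iota\,\Phi^{(2N+1)}_*=0 .
$$
There is thus a unique map $\Psi^I:CH^I\to SH^I$ with $B\Psi^I=\Phi^{(N)}_*$. It has degree $0$ and preserves free homotopy classes. Since $B$ is injective, the maps $\Psi^I$ commute up to sign with the exact sequences of adjacent intervals.

Suppose that $T_\gamma$ is the only period in $I$. If $\gamma$ is bad, both groups vanish. If $\gamma$ is good, then $SH^I$ is spanned by $\check x_\gamma$, and $B\check x_\gamma=\pm\kappa_\gamma q^N\hat x_\gamma$. By parity, each $\Phi_i(\gamma)$ is a multiple of $\hat x_\gamma$ in this subquotient, and $q^l\hat x_\gamma$ is a boundary for $l<N$. Lemma~\ref{lem:diagonal} then gives $\Psi^I(\gamma)=\pm\check x_\gamma$.

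By the five lemma, every $\Psi^I$ is an isomorphism. Taking $I=(0,a)$ proves (iii).\hfill$\square$

\section{Applications to arbitrary contact forms}\label{sec:appl}

In this section $\alpha$ is any nondegenerate form. We use Pardon's construction only through (P1)--(P3).

\subsection{An algebraic lemma}

The following is a filtered version of the invariance of linearization under quasi-isomorphisms in~\cite{Ch}.

\begin{lemma}\label{lem:algebra}
Let $A=S(V)$ and $A'=S(V')$ be free graded commutative DGAs over $\Q$. Give the generators weights in a discrete subsemigroup of $(0,\infty)$, and extend the weight additively to monomials. Let $F:A\to A'$ be a morphism. Assume that, in weights less than $L$, neither $F$ nor the differentials increase the weight, and that $F:A^{<a}\to A'^{<a}$ is a quasi-isomorphism for all $a\le L$.

Then, for every augmentation $\eps'$ of $A'$, the linearization $V^{<a}\to V'^{<a}$ of $F$ at $\eps'F$ and $\eps'$ is a quasi-isomorphism for all $a\le L$.
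\end{lemma}

\begin{proof}
Subtract from each generator its augmentation. This preserves the filtrations and removes all constant terms. We may then pass to the associated graded objects and argue by induction on the weight $a<L$.

The decomposable elements of weight $a$ have a finite filtration by word length. The quotients are the weight $a$ parts of $S^k(V)$, $k\ge2$, and these involve only generators of smaller weight. Symmetric powers preserve quasi-isomorphisms over $\Q$. So $F$ is a quasi-isomorphism on the decomposables of weight $a$, and by the five lemma it is one on their quotient $V_a$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:aug}}

Let $\Lambda$ be the discrete semigroup generated by the periods of $\alpha$. We may enlarge $L$ and assume that $L\notin\Lambda$. Choose an $L$-normal form $\alpha'=g\alpha$ that is $C^1$-close to $\alpha$, with $C^{-1}<g<C$ and $C$ close to $1$. Let $W'=\{r\le g\}$. Let $\eps'$ be the augmentation of $A(\alpha')$ defined by a generic adapted almost complex structure.

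The symplectization gives morphisms $F:A(\alpha)\to A(\alpha')$ and $G:A(\alpha')\to A(\alpha)$. Choose its almost complex structures to be cylindrical outside a collar whose boundary components carry the forms $\alpha$ and $\alpha'/C$, respectively $\alpha'$ and $\alpha/C$. By Stokes' theorem and (P1), $F$ and $G$ multiply the total period by at most $C$. By (P2) and (P3), $GF$ and $FG$ are chain homotopic to filtered automorphisms, through homotopies that multiply it by at most $C^2$.

Put $\eps_L=\eps'F$. By (P2),
\begin{equation}\label{eq:K}
\eps_L-\eps_W=Kd .
\end{equation}
Here $K$ vanishes on a monomial unless its factors have cappings of total degree $-1$. In particular $\eps_L$ and $\eps_W$ agree on homology.

As $\alpha'\to\alpha$ in $C^1$, the periods of $\alpha'$ below $L+1$ approach periods of $\alpha$. Give each orbit of $\alpha'$ the nearest period of $\alpha$ as its weight, and give each orbit of $\alpha$ its own period. Monomials of total period below $L+1$ have a bounded number of factors, and $\Lambda$ is discrete. So, for $\alpha'$ close enough to $\alpha$, none of the maps above increases the weight in weights less than $L$.

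It follows that $F$ satisfies the hypotheses of Lemma~\ref{lem:algebra}. Choose one value $a$ in each gap of $\Lambda\cap[0,L]$, before choosing $\alpha'$. For these values,
$$
CH_*^{lin,<a}(\alpha,\eps_L)\simeq CH_*^{lin,<a}(\alpha',\eps')\simeq SH_*^{+,S^1,<a}(W')\simeq SH_*^{+,S^1,<a}(W).
$$
The second isomorphism is Theorem~\ref{thm:main}. The third is given by the transfer maps~\cite{Gu,GH} for the inclusions $C^{-1}W\subset W'\subset CW$, since neither form has a period in $[a/C^2,aC^2]$. All three commute with increasing $a$. This proves the first assertion.

For the second, take the ultraproduct of the $\eps_L$, $L\in\mathbb N$, along a nonprincipal ultrafilter. It is an augmentation that agrees with $\eps_W$ on cycles. Its values generate a countable field of characteristic zero, which we embed in $\C$. For finite $a\le a'$, the rank of $CH_*^{lin,<a}\to CH_*^{lin,<a'}$ is determined by the vanishing of finitely many minors. It therefore equals the rank for $\eps_L$ with $L$ large, which is the corresponding rank for $SH_*^{+,S^1}$.

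A sequence of finite dimensional graded vector spaces and linear maps is determined up to isomorphism by the ranks of all its composites. So the two directed systems are isomorphic, and so are their limits.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:filling}}

By the last argument, it suffices to treat each finite $L$.

Let $\alpha_0$ be a nondegenerate form satisfying $(U_{L_0})$, with $L_0\le\infty$. Let $F_0:A(\alpha_0)\to A(\alpha)$ be the cobordism morphism, or the identity if $\alpha_0=\alpha$. We claim that $\eps_LF_0=\eps_WF_0$ on every generator $\gamma$ of period less than $L_0$.

Otherwise~\eqref{eq:K} gives $KF_0d\gamma\ne0$. So $KF_0$ is nonzero on some monomial $\gamma_1\cdots\gamma_l$ occurring in $d\gamma$. The moduli spaces involved are then nonempty. Gluing their elements topologically, we obtain cappings of the $\gamma_i$ of total degree $-1$, and a capping of $\gamma$ of degree $0$. One of the $\gamma_i$ has negative degree, and its period is at most that of $\gamma$. This contradicts $(U_{L_0})$ and proves the claim. With $\alpha_0=\alpha$ and $L_0=L$, the claim and Theorem~\ref{thm:aug} give (i).

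We prove (iii). Let $\Omega=\Q[t,dt]$, and let $A(\alpha)\to\Omega$ be a DGA morphism that restricts to $\eps_L$ at $t=0$ and to $\eps_W$ at $t=1$. Linearizing along it gives a differential on $V\otimes\Omega$, where $V$ is spanned by the good orbits. Evaluation at $t=0$ and at $t=1$ gives filtered chain maps to the two linearized complexes. The differential of an orbit involves only orbits of smaller period, so the associated graded differential on $V\otimes\Omega$ is that of $\Omega$. Both evaluations are thus filtered quasi-isomorphisms, and Theorem~\ref{thm:aug} gives (iii).

In case (ii), the claim gives $\eps_LF_0=\eps_WF_0$ on all of $A(\alpha_0)$, and $F_0$ is a quasi-isomorphism by (P3). The algebra $A(\alpha)$ is a Sullivan algebra when its generators are ordered by period. We use the following result~\cite[\S2.2]{Ch}: a quasi-isomorphism of augmented commutative DGAs over $\Q$ whose target is a Sullivan algebra has a right inverse up to DGA homotopy.

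This yields $G_0:A(\alpha)\to A(\alpha_0)$ with $\eps_WF_0G_0=\eps_W$, and a DGA morphism $A(\alpha)\to A(\alpha)\otimes\Omega$ joining the identity to $F_0G_0$. Composing it with $\eps_L$ gives a DGA homotopy from $\eps_L$ to $\eps_LF_0G_0=\eps_WF_0G_0=\eps_W$. We conclude as in (iii).\hfill$\square$

\begin{thebibliography}{99}

\bibitem{ALZ} R.~Avdek, Y.~Li, Z.~Zhou, \emph{Algebraic overtwistedness of contact $(+1)$-surgeries via augmented Floer theories}, arXiv:2610.19333.

\bibitem{BH18} E.~Bao, K.~Honda, \emph{Definition of cylindrical contact homology in dimension three}, J. Topol. 11 (2018).

\bibitem{BH23} E.~Bao, K.~Honda, \emph{Semi-global Kuranishi charts and the definition of contact homology}, Adv. Math. 414 (2023).

\bibitem{BEHWZ} F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki, E.~Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. 7 (2003).

\bibitem{BM} F.~Bourgeois, K.~Mohnke, \emph{Coherent orientations in symplectic field theory}, Math. Z. 248 (2004).

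\bibitem{BO09} F.~Bourgeois, A.~Oancea, \emph{An exact sequence for contact- and symplectic homology}, Invent. Math. 175 (2009).

\bibitem{BO17} F.~Bourgeois, A.~Oancea, \emph{$S^1$-equivariant symplectic homology and linearized contact homology}, Int. Math. Res. Not. (2017); arXiv:1212.3731.

\bibitem{Ch} J.~Chaidez, \emph{Contact homology and linearization without DGA homotopies}, arXiv:2412.20676.

\bibitem{CFHW} K.~Cieliebak, A.~Floer, H.~Hofer, K.~Wysocki, \emph{Applications of symplectic homology II}, Math. Z. 223 (1996).

\bibitem{Dr} D.~Dragnev, \emph{Fredholm theory and transversality for noncompact pseudoholomorphic maps in symplectizations}, Comm. Pure Appl. Math. 57 (2004).

\bibitem{GG} V.~Ginzburg, B.~G\"urel, \emph{Lusternik--Schnirelmann theory and closed Reeb orbits}, Math. Z. 295 (2020).

\bibitem{Gu} J.~Gutt, \emph{The positive equivariant symplectic homology as an invariant for some contact manifolds}, J. Symplectic Geom. 15 (2017).

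\bibitem{GH} J.~Gutt, M.~Hutchings, \emph{Symplectic capacities from positive $S^1$-equivariant symplectic homology}, Algebr. Geom. Topol. 18 (2018).

\bibitem{HWZ} H.~Hofer, K.~Wysocki, E.~Zehnder, \emph{Finite energy cylinders of small area}, Ergodic Theory Dynam. Systems 22 (2002).

\bibitem{HN16} M.~Hutchings, J.~Nelson, \emph{Cylindrical contact homology for dynamically convex contact forms in three dimensions}, J. Symplectic Geom. 14 (2016).

\bibitem{HN22} M.~Hutchings, J.~Nelson, \emph{$S^1$-equivariant contact homology for hypertight contact forms}, J. Topol. 15 (2022).

\bibitem{HT} M.~Hutchings, C.~H.~Taubes, \emph{Gluing pseudoholomorphic curves along branched covered cylinders I}, J. Symplectic Geom. 5 (2007).

\bibitem{Pa} J.~Pardon, \emph{Contact homology and virtual fundamental cycles}, J. Amer. Math. Soc. 32 (2019), 825--919.

\bibitem{Si} R.~Siefring, \emph{Relative asymptotic behavior of pseudoholomorphic half-cylinders}, Comm. Pure Appl. Math. 61 (2008).

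\bibitem{We} C.~Wendl, \emph{Lectures on symplectic field theory}, arXiv:1612.01009.

\bibitem{Zh} Z.~Zhou, \emph{Algebraic planar torsion in contact manifolds}, arXiv:2603.06031.

\end{thebibliography}

\end{document}
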